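\documentclass[english,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Fpoly}{\F_{\textup{poly}}}
\newcommand{\Fpartpoly}{\F_{\textup{part-poly}}}

\begin{document}

\subjclass[2020]{05C55, 05C65, 05D10, 05D40}
\title{Independent sets in hypergraphs built from random pair labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known lower bounds for off-diagonal Ramsey numbers of $3$-uniform cliques come from labelling pairs of vertices at random and letting the labels decide which triples are edges. We prove that for every fixed $s$, a $K_s^{(3)}$-free hypergraph on $N$ vertices built in this way typically has an independent set of size $\Omega(\log N/\log\log N)$, however many labels are used. This is tight, and shows that the method cannot prove the conjecture of Fox and He that some off-diagonal Ramsey number grows faster than $n^{O(n)}$. We further determine, for every forbidden $3$-graph, the best bound the method can give, and we disprove another conjecture of Fox and He.
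\end{abstract}

\section{Introduction}\label{sec:intro}

Lower bounds in Ramsey theory are usually proved by random constructions. When the upper and lower bounds stay far apart for a long time, it is natural to ask whether the constructions have been pushed as far as they will go. This paper answers that question for the standard construction of $3$-uniform hypergraphs with no large independent set.

A $3$-graph $G$ consists of a vertex set and a collection of triples of vertices, called edges. We write $\alpha(G)$ for its independence number and $K_n^{(3)}$ for the complete $3$-graph on $n$ vertices. The Ramsey number $r(H,F)$ is the least $N$ such that every $H$-free $3$-graph on $N$ vertices has a copy of $F$ in its complement.

For graphs, the exponent of the off-diagonal Ramsey number $r(K_s,K_n)$ is now known, by a construction of Brada\v{c}~\cite{Br}. For $3$-graphs, even the exponent of the logarithm is open. Conlon, Fox, and Sudakov~\cite{CFS}, improving on work of Erd\H{o}s and Rado~\cite{ER} and of Erd\H{o}s and Hajnal~\cite{EH}, showed that for fixed $s\ge4$,
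\begin{equation}\label{eq:known}
2^{\Omega(n\log n)}\le r(K_s^{(3)},K_n^{(3)})\le 2^{O(n^{s-2}\log n)}.
\end{equation}
Fox and He~\cite{FH} proved that the lower bound already holds for $K_4^{(3)}\setminus e$, where it is tight. They conjectured that some fixed $3$-graph $H$ does not satisfy $r(H,K_n^{(3)})=n^{O(n)}$. Equivalently, the lower bound in (\ref{eq:known}) should fail to be tight for some $s$.

All proofs of that lower bound that we know of use the following construction.

\begin{Def}
A {\it kernel} consists of a finite set $\Omega$ of {\it labels}, a probability measure $\mu$ on $\Omega$ with full support, and a function $W:\Omega^3\to[0,1]$. To form the random $3$-graph $G(N,W)$ on $[N]$, give each pair $a<b$ an independent label $x_{ab}$ with law $\mu$. Then make each triple $a<b<c$ an edge with probability $W(x_{ab},x_{ac},x_{bc})$, independently given the labels. The kernel is {\it $H$-free} if $G(N,W)$ is $H$-free with probability one for every $N$.
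\end{Def}

The random tournament of Erd\H{o}s and Hajnal~\cite{EH} is an example with two labels. In~\cite{CFS} the labels are the vertices of a Ramsey graph, and in~\cite{FH} they are pairs of vertices of a graph of large girth. Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete~\cite{CFGHMSV} and Bai, Hu, Liu, and Wang~\cite{BHLW} use the vertices of a sparse random hypergraph, and Mulrenin and Pohoata~\cite{MP} use the flags of a projective plane.

Let $r^*(H,n)$ be the least $N$ such that
\[
\Pr[\alpha(G(N,W))\ge n]>1/2\qquad\text{for every $H$-free kernel $W$}.
\]
Then $r^*(H,n)\le r(H,K_n^{(3)})$, and $r^*(H,n)$ is the best lower bound that a typical outcome of the construction can supply.

Each of the papers above uses at most polynomially many labels, and each stops at $n^{O(n)}$. One might hope to do better with many more labels, since the edge rule can then be extremely complicated. For instance, $W$ could be a stepping-up colouring on exponentially many labels. Our main result shows that nothing is gained.

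\begin{thm}\label{thm:main}
For every fixed $s\ge4$, we have $r^*(K_s^{(3)},n)=n^{\Theta(n)}$.
\end{thm}

The new part is the upper bound; the best previously available was that in (\ref{eq:known}). Let us be clear about its scope. It does not improve either side of (\ref{eq:known}), and it does not settle the conjecture of Fox and He, since it says nothing about $3$-graphs that are not built from a kernel. It shows that the lower bound in (\ref{eq:known}) cannot be improved by this method, apart from the implied constant.

We deduce Theorem~\ref{thm:main} from a dichotomy that holds for every kernel, with explicit dependence on $s$.

\begin{thm}\label{thm:dichotomy}
For all $s\ge3$, all $n\ge2$ and every kernel $W$, at least one of the following holds.
\begin{enumerate}
\item[(a)] The $3$-graph $G(s,W)$ is complete with probability at least $2^{-80s^{10}(\log n)^2}$.
\item[(b)] For every $N\ge n^{80s^8n}$, we have $\Pr[\alpha(G(N,W))\ge n]>1/2$.
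\end{enumerate}
\end{thm}

Thus for fixed $s$, a kernel that beats $n^{O(n)}$ already produces copies of $K_s^{(3)}$ on quasipolynomially many vertices. The probability $1/2$ in (b) has no special role. Splitting $[N]$ into intervals of length $N_0=n^{80s^8n}$ shows that the failure probability is at most $2^{-\lfloor N/N_0\rfloor}$.

Because the dependence on $s$ is polynomial, Theorem~\ref{thm:dichotomy} also applies on the diagonal. There the classical bounds of Erd\H{o}s, Hajnal, and Rado~\cite{EHR,ER} are $2^{\Omega(n^2)}$ and $2^{2^{O(n)}}$.

\begin{cor}\label{cor:diagonal}
If $n$ is sufficiently large and $N\ge 2^{n^{11}}$, then for every kernel $W$, the $3$-graph $G(N,W)$ has a clique or an independent set of size $n$ with probability greater than $1/2$.
\end{cor}

We next determine the order of $\log r^*(H,n)$ for every $H$. To state the result we need some terminology. A {\it palette} is a set $P\subseteq\Omega^3$. It {\it admits} $H$ if the vertices of $H$ can be ordered, and the pairs of vertices labelled by elements of $\Omega$, so that $(x_{ab},x_{ac},x_{bc})\in P$ for every edge $a<b<c$. A kernel is $H$-free exactly when its support does not admit $H$.

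A palette is a {\it forest} if each of its triples has three distinct entries and the incidence graph between labels and triples has no cycle. We call $H$ {\it tree-like} if some forest admits it, and {\it vanishing} if the palette $\{(1,2,3)\}$ admits it. Reiher, R\"odl, and Schacht~\cite{RRS} proved that the vanishing $3$-graphs are those of uniform Tur\'an density zero.

\begin{thm}\label{thm:classification}
If $H$ is a fixed $3$-graph with at least one edge, then
\[
r^*(H,n)=
\begin{cases}
n&\text{if $H$ is vanishing,}\\
2^{\Theta(n)}&\text{if $H$ is tree-like but not vanishing,}\\
n^{\Theta(n)}&\text{if $H$ is not tree-like.}
\end{cases}
\]
All three cases occur.
\end{thm}

In particular, no growth rate strictly between $2^{\Theta(n)}$ and $n^{\Theta(n)}$ appears. Again the upper bounds are the new part. The exponential lower bound is due to Erd\H{o}s and Hajnal~\cite{EH}. The superexponential one comes from the construction of~\cite{CFGHMSV}, which extends that of~\cite{FH}. We include short proofs of both.

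Our last result concerns ordinary Ramsey numbers. Let $\Fpoly$ and $\Fpartpoly$ be the families of $3$-graphs $H$ for which $r(H,K_n^{(3)})$ and $r(H,K^{(3)}_{n,n,n})$, respectively, are polynomial in $n$. Here $K^{(3)}_{n,n,n}$ is the complete tripartite $3$-graph with parts of size $n$. The first family was recently characterized by Gishboliner, Hajebi, and Li~\cite{GHL}. For a family $\F$, let $e(\F)$ be the limit superior of the edge densities of its members as the number of vertices grows. Fox and He~\cite[Section 7]{FH} conjectured that $e(\Fpoly)<e(\Fpartpoly)$. We observe that a construction from~\cite{CFGHMSVY} and a theorem of Ascoli, He, and Yu~\cite{AHY} together disprove this.

\begin{thm}\label{thm:density}
We have $e(\Fpoly)=e(\Fpartpoly)=1/4$.
\end{thm}

\noindent{\bf Organization.} In Section~\ref{sec:setup}, we reduce the search for an independent set to a choice of label sets and outline the main argument. Section~\ref{sec:main} proves Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:diagonal}. Section~\ref{sec:classification} proves Theorems~\ref{thm:classification} and~\ref{thm:main}, and Section~\ref{sec:density} proves Theorem~\ref{thm:density}. We finish in Section~\ref{sec:closing} with some open problems.

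Logarithms are to base $2$ unless written $\ln$. A random element of a set $S\subseteq\Omega$ always has law $\mu$ conditioned on $S$.

\section{Independent Sets from Sets of Labels}\label{sec:setup}

Both of our upper bounds prescribe a set of allowed labels for each pair of the independent set we are looking for. The next lemma says what is required of these sets.

\begin{lem}\label{lem:greedy}
Let $W$ be a kernel, let $0<p\le1$, and let $S_{ij}\subseteq\Omega$ for $1\le i<j\le n$. Suppose that
\begin{enumerate}
\item for each $j$, we have $\prod_{i<j}\mu(S_{ij})\ge p$, and
\item for all $i<j<\ell$, the average of $W$ over $S_{ij}\times S_{i\ell}\times S_{j\ell}$ is at most $2n^{-3}$.
\end{enumerate}
If $N\ge4n^2/p$, then $\Pr[\alpha(G(N,W))\ge n]>1/2$.
\end{lem}

\begin{proof}
Take consecutive intervals $I_1<\cdots<I_n$ in $[N]$, each of length $\lceil3n/p\rceil$. Having chosen $v_1,\ldots,v_{j-1}$, let $v_j$ be the first vertex $v\in I_j$ such that $x_{v_iv}\in S_{ij}$ for all $i<j$. The labels examined at this step have not been examined before, so the step fails with probability at most $(1-p)^{3n/p}\le e^{-3n}$. Hence all $n$ steps succeed with probability at least $7/8$.

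Condition on the procedure returning a particular sequence $v_1,\ldots,v_n$. This event is the intersection of the events $x_{v_iv_j}\in S_{ij}$ with an event that depends only on the labels of other pairs. So the labels $x_{v_iv_j}$ are now independent random elements of the sets $S_{ij}$. The expected number of edges among $v_1,\ldots,v_n$ is at most $2n^{-3}\binom n3\le1/3$. We therefore find an independent set with probability at least $\frac78\cdot\frac23>\frac12$.
\end{proof}

The simplest choice is to take every $S_{ij}$ to be the same set $S$. This requires a set of measure $n^{-O(1)}$ on which $W$ is very sparse, and we do not know that a $K_s^{(3)}$-free kernel has one.

Instead, we split the $n$ vertices into two halves. A triple that meets both halves has two pairs that cross between them and one pair inside a half. We find a set $S$ of labels for the crossing pairs, and sets $Z_0$ and $Z_1$ for the pairs inside the two halves, such that these triples are unlikely to be edges. We then repeat inside $Z_0$ and $Z_1$.

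Two points make this efficient. First, sparsity will hold for each label in $Z_0$ and $Z_1$ separately, so it survives when these sets shrink later. Second, a pair that is separated after $d$ splits receives a set of measure $n^{-O(d+1)}$, but only about a $2^{-d}$ fraction of the pairs last that long. The average cost of a pair is therefore a fixed power of $n$.

Recursion on sparse pairs of vertex sets is a familiar device. See Conlon, He, Nie, and Post~\cite{CHNP} for recent work of this kind on hypergraph Ramsey numbers, including bounds against complete bipartite $3$-graphs. Here we apply it to sets of labels.

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:main}

Fix $s\ge3$ and put $k=s^4$. For a palette $P\subseteq\Omega^3$, let $t(P)$ be the probability that independent random labels $(x_{ab})_{1\le a<b\le s}$ satisfy $(x_{ab},x_{ac},x_{bc})\in P$ for all $a<b<c$.

\begin{Def}
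A pair $(S,Z)$ of nonempty subsets of $\Omega$ is {\it forward $\delta$-sparse} if, for every $z\in Z$, independent random $x,x'\in S$ satisfy $\Pr[(x,x',z)\in P]\le\delta$. It is {\it backward $\delta$-sparse} if the same holds with $(z,x,x')$ in place of $(x,x',z)$.
\end{Def}

\subsection{One sparse pair}

The key step is to show that a palette with no large sparse pair produces many cliques. The hypothesis only applies when the first two labels of a triple range over the same set. To arrange this, we impose more constraints than a clique needs, so that labels not yet singled out remain interchangeable.

\begin{lem}\label{lem:one}
Let $0<\delta\le1/4$ and $\eta=\delta^k$. Either $t(P)\ge\eta$, or there is a forward $\delta$-sparse pair $(S,Z)$ with $\mu(S),\mu(Z)\ge\eta$. The same holds with ``backward'' in place of ``forward.''
\end{lem}

\begin{proof}
Reversing every triple of $P$ interchanges the two notions of sparsity. It does not change $t(P)$, as one sees by reversing the order of $[s]$. So it suffices to prove the forward statement.

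Suppose there is no such pair, and let $S,Z$ be sets of measure at least $2\eta$. The labels $z\in Z$ with $\Pr_{x,x'\in S}[(x,x',z)\in P]\le\delta$ have total measure less than $\eta\le\mu(Z)/2$. Hence
\begin{equation}\label{eq:dense}
\Pr_{x,x'\in S,\ z\in Z}[(x,x',z)\in P]\ge\delta/2\qquad\text{whenever }\mu(S),\mu(Z)\ge2\eta.
\end{equation}

Let $(x_{ab})_{1\le a<b\le s}$ be independent random labels. For $1\le a<b\le s-1$, let $E_{ab}$ be the event that
\[
(x_{ab},x_{ac},x_{bd})\in P\qquad\text{for all }c,d\in\{b+1,\ldots,s\}.
\]
Taking $d=c$ shows that $t(P)$ is at least the probability that all the events $E_{ab}$ hold. Order these events by increasing $b$, and by increasing $a$ when $b$ is the same. Let $E$ be the intersection of the events that come before $E_{ab}$. We claim that
\begin{equation}\label{eq:step}
\Pr[E\cap E_{ab}]\ge(\delta/4)^{(s-b)^2}\Pr[E]\qquad\text{provided }\Pr[E]\ge4\eta.
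\end{equation}

Consider the two groups of variables
\[
\mathcal X=\{x_{ac}:b\le c\le s\}\qquad\text{and}\qquad\mathcal Y=\{x_{bd}:b<d\le s\}.
\]
Among the events before $E_{ab}$, the variables in $\mathcal X$ occur only in the following two ways.
\begin{itemize}
\item They are second entries in $E_{ab'}$ with $a<b'<b$. The other two entries are $x_{ab'}$ and some $x_{b'd}$.
\item They are third entries in $E_{a'a}$ with $a'<a$. The other two entries have first index $a'$.
\end{itemize}
The variables in $\mathcal Y$ occur only as third entries in $E_{a'b}$ with $a'<a$, where again the other two entries have first index $a'$.

Thus no constraint in $E$ involves two variables of $\mathcal X\cup\mathcal Y$. Moreover, all the variables in $\mathcal X$ are subject to the same constraints, and so are all those in $\mathcal Y$. Reveal every label outside $\mathcal X\cup\mathcal Y$. Either these labels already violate $E$, or there are sets $S$ and $Z$, determined by them, such that $E$ holds exactly when each variable in $\mathcal X$ lies in $S$ and each variable in $\mathcal Y$ lies in $Z$.

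Given the revealed labels, $E$ has probability at most $\min(\mu(S),\mu(Z))$. So the probability that $E$ holds and this minimum is less than $2\eta$ is at most $2\eta\le\Pr[E]/2$.

Now fix revealed labels for which $\mu(S),\mu(Z)\ge2\eta$, and condition on $E$. The variables in $\mathcal X$ and $\mathcal Y$ are then independent random elements of $S$ and $Z$. Put $r=s-b$ and
\[
\rho(x)=\Pr_{x'\in S,\ z\in Z}[(x,x',z)\in P].
\]
Given $x_{ab}=x$, the event $E_{ab}$ asks that $r$ random elements of $S$ and $r$ random elements of $Z$ span a complete bipartite subgraph of a bipartite graph of density $\rho(x)$. By two applications of Jensen's inequality, this has probability at least $\rho(x)^{r^2}$. A third application, together with (\ref{eq:dense}), shows that $E_{ab}$ has conditional probability at least $(\delta/2)^{r^2}$. Therefore
\[
\Pr[E\cap E_{ab}]\ge\tfrac12(\delta/2)^{r^2}\Pr[E],
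\]
which proves (\ref{eq:step}).

Finally,
\[
\sum_{1\le a<b\le s-1}(s-b)^2=\frac{(s-1)^2((s-1)^2-1)}{12}\le\frac{k}{12},
\]
and $(\delta/4)^{k/12}\ge\delta^{k/6}\ge4\eta$. By induction, the proviso in (\ref{eq:step}) holds at every step, and so $t(P)\ge\delta^{k/6}\ge\eta$.
\end{proof}

\subsection{Two sparse pairs}

We need one set $S$ that lies in both a forward and a backward sparse pair. Shrinking $S$ to find the second pair may make the first one denser, so we begin with a first pair that is much sparser than necessary.

\begin{lem}\label{lem:two}
Let $0<\delta\le1/4$ and $\lambda=\delta^{3k^2}$, and let $U\subseteq\Omega$ be nonempty. Either $t(P)\ge(\lambda\mu(U))^{s^2}$, or there are $S,Z_0,Z_1\subseteq U$, each of measure at least $\lambda\mu(U)$, such that $(S,Z_0)$ is backward $\delta$-sparse and $(S,Z_1)$ is forward $\delta$-sparse.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:one} twice, each time to a subset of $\Omega$ with the conditional measure. In both applications the subset has measure at least $\lambda\mu(U)$, and the value of $\eta$ is at least $\lambda$. So if the first alternative of that lemma ever holds, then
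\[
t(P)\ge\lambda(\lambda\mu(U))^{\binom s2}\ge(\lambda\mu(U))^{s^2},
\]
and we are done. Assume that it does not.

Put $\delta'=\delta^{2k+1}$. Inside $U$, we find a forward $\delta'$-sparse pair $(S',Z_1)$ in which both sets have measure at least $(\delta')^k\mu(U)$. Inside $S'$, we then find a backward $\delta$-sparse pair $(S,Z_0)$ in which both sets have measure at least $\delta^k\mu(S')$.

All of these sets have measure at least $\delta^{2k^2+2k}\mu(U)\ge\lambda\mu(U)$. For every $z\in Z_1$,
\[
\Pr_{x,x'\in S}[(x,x',z)\in P]\le\delta'\Big(\frac{\mu(S')}{\mu(S)}\Big)^2\le\delta'\delta^{-2k}=\delta,
\]
so $(S,Z_1)$ is forward $\delta$-sparse.
\end{proof}

\subsection{The recursion}

We are ready to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}.]
Let $m=2^h$ be the power of two with $n\le m<2n$, so that $m\le n^2$. Set
\[
\delta=m^{-3},\qquad\lambda=\delta^{3k^2}=m^{-9s^8},\qquad P=\{(x,y,z):W(x,y,z)>\delta\}.
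\]
If $t(P)\ge\lambda^{hs^2}$, then $G(s,W)$ is complete with probability at least
\[
\delta^{\binom s3}\lambda^{hs^2}\ge\lambda^{2hs^2}=2^{-18s^{10}h^2}\ge2^{-72s^{10}(\log n)^2},
\]
and (a) holds. So assume that $t(P)<\lambda^{hs^2}$.

We define a set $U_v$ for each binary string $v$ of length $|v|\le h$, in such a way that $\mu(U_v)\ge\lambda^{|v|}$. For the empty string, take $\Omega$. If $|v|<h$, apply Lemma~\ref{lem:two} to $U_v$. Its first alternative is impossible, since $\lambda\mu(U_v)\ge\lambda^h$. We obtain subsets $S_v,U_{v0},U_{v1}$ of $U_v$, each of measure at least $\lambda^{|v|+1}$, such that $(S_v,U_{v0})$ is backward $\delta$-sparse and $(S_v,U_{v1})$ is forward $\delta$-sparse.

Identify $[m]$ with the binary strings of length $h$, in lexicographic order. For $i<j$, put $S_{ij}=S_v$, where $v$ is the longest common prefix of $i$ and $j$. Note that $S_{ij}\subseteq U_w$ for every common prefix $w$ of $i$ and $j$. We check the two hypotheses of Lemma~\ref{lem:greedy}, with $m$ in place of $n$.

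For each $j$ and each $0\le d<h$, exactly $m/2^{d+1}$ strings have a longest common prefix with $j$ of length $d$. Since $\sum_{d\ge0}(d+1)2^{-d-1}=2$, we have
\[
\prod_{i<j}\mu(S_{ij})\ge\prod_{d=0}^{h-1}\lambda^{(d+1)m/2^{d+1}}\ge\lambda^{2m}.
\]

Next, let $i<j<\ell$, and let $v$ be the longest prefix common to all three. Then $i$ begins with $v0$ and $\ell$ begins with $v1$. If $j$ begins with $v1$, then $S_{ij}=S_{i\ell}=S_v$ and $S_{j\ell}\subseteq U_{v1}$. If $j$ begins with $v0$, then $S_{ij}\subseteq U_{v0}$ and $S_{i\ell}=S_{j\ell}=S_v$. By forward sparsity in the first case and backward sparsity in the second, a random element of $S_{ij}\times S_{i\ell}\times S_{j\ell}$ lies in $P$ with probability at most $\delta$. As $W\le\delta$ outside $P$, the average of $W$ over this product is at most $2\delta=2m^{-3}$.

Lemma~\ref{lem:greedy} therefore gives $\Pr[\alpha(G(N,W))\ge m]>1/2$ whenever $N\ge4m^2\lambda^{-2m}$. Since
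\[
4m^2\lambda^{-2m}\le m^{19s^8m}\le n^{76s^8n},
\]
alternative (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagonal}.]
Apply Theorem~\ref{thm:dichotomy} with $s=n$. In case (b) we are done, because $n^{80n^9}\le2^{n^{11}}$ for large $n$. In case (a), take $\lfloor N/n\rfloor$ disjoint $n$-sets. They are cliques independently, each with probability at least $2^{-80n^{10}(\log n)^2}$. For large $n$, at least one of them is a clique with probability greater than $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classification}}\label{sec:classification}

A {\it homomorphism} from a palette $T$ to a palette $P$ is a map on labels that sends each triple of $T$ to a triple of $P$, preserving positions. If such a map exists and $T$ admits $H$, then $P$ admits $H$. We regard a palette as a kernel by taking its indicator function and the uniform measure.

\subsection{Tree-like hypergraphs}

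A forest maps into any palette that has enough labels able to occupy all three positions. This gives the following bound.

\begin{lem}\label{lem:forest}
Let $T$ be a forest on $m$ labels, and let $P\subseteq\Omega^3$ be a palette that receives no homomorphism from $T$. Then $\Omega$ can be partitioned into at most $3m$ sets $S$ with $S^3\cap P=\emptyset$.
\end{lem}

\begin{proof}
Put $\Omega_0=\Omega$. Let $\Omega_{i+1}$ be the set of labels that appear in each of the three positions in some triple of $P\cap\Omega_i^3$, where the triple may depend on the position.

Suppose that $\Omega_m\ne\emptyset$. Root each component of $T$ at a label, and send the root into $\Omega_m$. We work outwards, sending each label at depth $d$ into $\Omega_{m-d}$. Here depth is the number of triples on the path from the root, so it is less than $m$. Each new triple of $T$ contains exactly one label that has already been mapped, say into $\Omega_{m-d}$. The image of this label appears in the required position in a triple of $P\cap\Omega_{m-d-1}^3$, and we map the other two labels accordingly. This produces a homomorphism, a contradiction.

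Thus $\Omega_m=\emptyset$. For each $i<m$, split $\Omega_i\setminus\Omega_{i+1}$ into three sets, according to a position in which the label does not appear in $P\cap\Omega_i^3$. No triple of $P$ has all its entries in one of these sets.
\end{proof}

\subsection{Palettes of large girth}

The next two lemmas give the superexponential lower bound. The first is the standard deletion argument, used for this purpose in~\cite{CFGHMSV,BHLW}. Say that $P\subseteq[q]^3$ is {\it $\varepsilon$-hitting} if it meets every product of three subsets of $[q]$ of size at least $q^{1-\varepsilon}$.

\begin{lem}\label{lem:girth}
Let $g\ge2$ and $\varepsilon=1/(12g)$. For all sufficiently large $q$, there is an $\varepsilon$-hitting palette $P\subseteq[q]^3$ in which every set of at most $g$ triples is a forest.
\end{lem}

\begin{proof}
Choose each triple in $[2q]^3$ with distinct entries independently with probability $p=q^{-2+1/(2g)}$. The expected number of cycles in the incidence graph that pass through at most $g$ triples is at most
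\[
\sum_{\ell=2}^g(24q^2p)^\ell=O(\sqrt q).
\]
A product of three sets of size at least $q^{1-\varepsilon}$ contains at least $q^{3-3\varepsilon}/2$ triples with distinct entries. It is therefore missed with probability at most $\exp(-q^{1+1/(4g)}/2)$, and there are at most $2^{6q}$ such products.

So for some outcome, every such product is met and there are at most $q$ short cycles. Delete a label from each short cycle, and restrict the palette to $q$ of the remaining labels.
\end{proof}

Estimates like the following are proved in~\cite{CFGHMSV}, and by the container method in~\cite{BHLW,MP}. We give a short entropy proof. It uses the well-known fact that conditioning on a suitable number of variables removes most correlations (see~\cite{RT}).

\begin{lem}\label{lem:count}
Let $P\subseteq[q]^3$ be $\varepsilon$-hitting, where $q$ is sufficiently large in terms of $\varepsilon$. Let $A,B,C$ be disjoint sets of size $m\ge q^8$, and label the pairs between them independently and uniformly from $[q]$. The probability that no $(a,b,c)\in A\times B\times C$ has $(x_{ab},x_{ac},x_{bc})\in P$ is at most $q^{-\varepsilon m^2/4}$.
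\end{lem}

\begin{proof}
We may assume that such labellings exist, and we let $X$ be a uniformly random one. Its law is invariant under permutations of each of $A$, $B$ and $C$. We write $\Ent$ for entropy and $I$ for mutual information, both with natural logarithms.

Put $T=q^7$. For $0\le t\le T$, let $F_t$ record the labels of all pairs that contain one of the first $t$ vertices of $A$, $B$ or $C$. There are at most $6tm$ such pairs. For $a,b,c$ outside these initial segments, set
\[
h_t=\Ent(X_{ab}\mid F_t)+\Ent(X_{ac}\mid F_t)+\Ent(X_{bc}\mid F_t).
\]
By symmetry, the three terms do not depend on the choice of $a,b,c$, and each is non-increasing in $t$. So we may fix $t<T$ with $h_t-h_{t+1}\le3\ln q/T$.

Take $c$ to be vertex $t+1$ of $C$, and $a,b$ to be the last vertices of their parts. Then $F_{t+1}$ records $X_{ac}$ and $X_{bc}$, so $I(X_{ab};X_{ac},X_{bc}\mid F_t)$ is at most the decrease in the first term of $h_t$. Similarly, taking $b$ to be vertex $t+1$ of $B$ shows that $I(X_{ac};X_{bc}\mid F_t)$ is at most the decrease in the second term. By symmetry, for any $a,b,c$ outside the first $t$ vertices of their parts,
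\begin{equation}\label{eq:tc}
I(X_{ab};X_{ac},X_{bc}\mid F_t)+I(X_{ac};X_{bc}\mid F_t)\le3q^{-7}\ln q.
\end{equation}
The left side is the expected relative entropy between the conditional law of $(X_{ab},X_{ac},X_{bc})$ given $F_t$ and the product of its three marginals.

Fix a value of $F_t$, and call a label {\it likely} for one of these three variables if it has conditional probability at least $q^{-2}$. Suppose that each variable has at least $q^{1-\varepsilon}$ likely labels. Then some triple of $P$ has probability at least $q^{-6}$ under the product of the marginals. It has probability zero under the joint law, so the relative entropy is at least $-\ln(1-q^{-6})\ge q^{-6}$. By (\ref{eq:tc}), such values of $F_t$ have total probability at most $3q^{-1}\ln q$.

For any other value of $F_t$, one of the variables has fewer than $q^{1-\varepsilon}$ likely labels. Its unlikely labels have total probability at most $1/q$, so its entropy is at most $\ln2+(1-\varepsilon)\ln q+q^{-1}\ln q$. It follows that $h_t\le(3-\varepsilon/2)\ln q$ for large $q$. Hence
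\[
\Ent(X)\le6Tm\ln q+m^2h_t\le(3-\varepsilon/4)m^2\ln q.
\]
Since $X$ is uniform and there are $q^{3m^2}$ labellings in all, the lemma follows.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem~\ref{thm:classification}.]
The palette $\{(1,2,3)\}$ has a homomorphism to every nonempty palette. So if $H$ is vanishing, every $H$-free kernel is identically zero, and $r^*(H,n)=n$.

Suppose that $H$ is tree-like but not vanishing. Then $\{(1,2,3)\}$ gives an $H$-free kernel on three labels. Every $n$-set contains $\lfloor n/3\rfloor^2$ triples no two of which share a pair, and these are edges independently with probability $1/27$. A union bound over $n$-sets gives $r^*(H,n)\ge2^{\Omega(n)}$.

For the upper bound, fix a finite forest $T$, on $m$ labels, that admits $H$. The support of an $H$-free kernel $W$ receives no homomorphism from $T$. By Lemma~\ref{lem:forest}, there is a set $S$ with $\mu(S)\ge1/(3m)$ such that $W=0$ on $S^3$. Lemma~\ref{lem:greedy}, with every $S_{ij}$ equal to $S$, gives $r^*(H,n)\le4n^2(3m)^n$.

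Now suppose that $H$ is not tree-like. An $H$-free kernel is $K_s^{(3)}$-free for $s=|V(H)|$, so alternative (a) of Theorem~\ref{thm:dichotomy} fails. Thus $r^*(H,n)\le n^{80s^8n}$.

For the lower bound, let $g=\max(e(H),2)$, $m=\lfloor n/3\rfloor$ and $q=\lfloor m^{1/8}\rfloor$, and take $P$ and $\varepsilon$ from Lemma~\ref{lem:girth}. If $P$ admitted $H$, then the at most $g$ triples used would form a forest admitting $H$. So $P$ is $H$-free. An independent set of size $n$ contains sets $A<B<C$ of size $m$ with no edge across them. By Lemma~\ref{lem:count}, the probability that $G(N,P)$ has such a set is at most $N^{3m}q^{-\varepsilon m^2/4}$. For $N=\lfloor q^{\varepsilon m/13}\rfloor=n^{\Omega(n)}$ and $n$ large, this is less than $1/2$.

It remains to show that all three cases occur. A single edge is vanishing. The clique $K_4^{(3)}$ is not tree-like. Indeed, if a forest admitted it, then the labels $x_{12},x_{13},x_{14}$ would be distinct, and the triples used for the edges $123$, $124$ and $134$ would form a cycle through them.

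For the middle case, greedily choose $\Omega(v^2)$ four-element subsets of $[v]$, no two of which share a pair. In each of them, pick one of the six pairs at random, and take as edges the two triples in the set that contain it. The resulting $3$-graph is tree-like, as we see by giving every pair its own label.

For it to be vanishing, there must be an ordering of $[v]$ in which each picked pair occupies the same position in both of its edges. For a fixed ordering, this holds in each four-element set with probability $1/2$, independently. Since $v!\,2^{-\Omega(v^2)}<1$ for large $v$, some outcome is not vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
For $s\ge4$, the clique $K_s^{(3)}$ contains $K_4^{(3)}$, so it is not tree-like. Now apply Theorem~\ref{thm:classification}.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

A {\it tight component} of a $3$-graph is a class of the equivalence relation on edges generated by sharing a pair. Ascoli, He, and Yu~\cite{AHY} proved that among the $3$-graphs on $s$ vertices whose tight components are all tripartite, the balanced iterated blowup of an edge has the most edges. It has $(1/4+o(1))\binom s3$ of them.

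The following lemma uses the construction of~\cite{CFGHMSVY}, who prove a stronger bound against cliques. We only need a superpolynomial bound, but against $K^{(3)}_{n,n,n}$.

\begin{lem}\label{lem:tight}
If some tight component of $H$ is not tripartite, then $r(H,K^{(3)}_{n,n,n})\ge2^{\Omega(n^{1/4})}$.
\end{lem}

\begin{proof}
Let $r=\lceil n^{1/4}\rceil$. Colour the pairs of $[N]$ independently and uniformly with $r$ colours. For each colour $i$, choose an independent uniform map $f_i:[N]\to\{1,2,3\}$. A triple is an edge if its three pairs have the same colour $i$ and $f_i$ is injective on it. Each tight component uses a single colour $i$, so $f_i$ is a tripartition of it. Thus the $3$-graph is $H$-free.

Fix disjoint sets $A_1,A_2,A_3$ of size $n$. Call a colour $i$ {\it useful} if, for each $j$, the map $f_i$ takes the value $j$ on at least $n/6$ vertices of $A_j$. By the Chernoff bound, the probability that no colour is useful is at most $(3e^{-n/24})^r=e^{-\Omega(n^{5/4})}$.

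If $i$ is useful, there are at least $n^2/36$ triples in $A_1\times A_2\times A_3$ on which $f_i$ is injective and no two of which share a pair. Each has all its pairs coloured $i$ with probability $r^{-3}$, independently. So the probability that no edge crosses $A_1,A_2,A_3$ is $e^{-\Omega(n^{5/4})}$. There are at most $N^{3n}$ choices of the three sets, and the lemma follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}.]
By Lemma~\ref{lem:tight}, every member of $\Fpartpoly$ has only tripartite tight components. The theorem of Ascoli, He, and Yu then gives $e(\Fpartpoly)\le1/4$. Iterated blowups of an edge lie in $\Fpoly$ (see~\cite{EH} or~\cite[Section 6]{FH}), so $e(\Fpoly)\ge1/4$. Finally, $\Fpoly\subseteq\Fpartpoly$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

Theorem~\ref{thm:main} also covers constructions in which the edge rule depends on a colouring of the vertices, as long as this colouring is independent of the pair labels. If it uses $K$ colours, then some colour class has at least $N/K$ vertices, and the $3-$graph induced there comes from a single kernel. So a construction of this wider kind that beats $n^{O(n)}$ must distinguish more than $n^{Cn}$ types of vertex, for every constant $C$.

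We take this as some evidence against the conjecture of Fox and He, and propose the opposite.

\begin{conj}\label{conj:main}
For every fixed $s\ge4$, we have $r(K_s^{(3)},K_n^{(3)})=n^{\Theta(n)}$.
\end{conj}

Our argument does not prove this, because independence of the labels is used in two essential ways. First, any set of labels of positive measure appears on all the pairs of many cliques, so the recursion can continue inside $Z_0$ and $Z_1$. In a general $3$-graph, the corresponding sets of pairs could be bipartite graphs. Second, in Lemma~\ref{lem:greedy} the constraints on the other pairs do not change the distribution of the three labels of a triple. In a general $3$-graph, those constraints could concentrate the distribution on a very sparse set of edges.

The dependence on $s$ is open even for kernels. The construction of~\cite{CFS} gives an exponent linear in $s$, while Theorem~\ref{thm:dichotomy} gives $O(s^8)$. We expect the following.

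\begin{conj}
There is an absolute constant $C$ such that $r^*(K_s^{(3)},n)\le n^{Csn}$ for all $s,n\ge3$.
\end{conj}

Finally, Theorem~\ref{thm:classification} suggests candidates for a $3$-graph whose off-diagonal Ramsey number is exactly exponential. Does $r(H,K_n^{(3)})=2^{\Theta(n)}$ hold for some tree-like $3$-graph $H$ that is not vanishing?

\begin{thebibliography}{99}

\bibitem{AHY} R. Ascoli, X. He, and H.-H. H. Yu, Polynomial-to-exponential transition in $3$-uniform Ramsey numbers, preprint, 2025.

\bibitem{BHLW} H. Bai, X. Hu, K. Liu, and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.

\bibitem{Br} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CFGHMSV} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, {\it Int. Math. Res. Not.} (2025).

\bibitem{CFGHMSVY} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstra\"ete, and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, {\it Proc. Amer. Math. Soc.} (2025).

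\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, Hypergraph Ramsey numbers, {\it J. Amer. Math. Soc.} {\bf 23} (2010), 247--266.

\bibitem{CHNP} D. Conlon, X. He, J. Nie, and L. Post, New bounds for off-diagonal hypergraph Ramsey numbers, arXiv:2610.14829.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On Ramsey like theorems. Problems and results, in {\it Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal, and R. Rado, Partition relations for cardinal numbers, {\it Acta Math. Acad. Sci. Hungar.} {\bf 16} (1965), 93--196.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, {\it Proc. London Math. Soc.} (3) {\bf 2} (1952), 417--439.

\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, {\it Proc. London Math. Soc.} {\bf 123} (2021), 384--409.

\bibitem{GHL} L. Gishboliner, S. Hajebi, and X. Li, Off-diagonal Ramsey numbers of $3$-graphs, arXiv:2610.32644.

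\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in {\it Proc. SODA 2012}, 373--387.

\bibitem{RRS} C. Reiher, V. R\"odl, and M. Schacht, Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs, {\it J. London Math. Soc.} {\bf 97} (2018), 77--97.

\end{thebibliography}

\end{document}
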